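\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cNb}{\underline{\mathcal N}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\bg}{\mathbf g}

\begin{document}

\title[Trapped surfaces from time-symmetric vacuum data]{Dynamical Formation of Trapped Surfaces from Time-Symmetric Data in Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

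\begin{abstract}
We prove that closed trapped surfaces form in the evolution of asymptotically flat vacuum data on $\R^3$ which are time-symmetric and contain no horizon. Along every path of analytic time-symmetric data from flat space to a metric with a minimal surface, the data just before the first minimal surface evolve to contain a trapped sphere and a MOTS. This applies to every analytic family of Brill waves. The conclusion holds on an open set, and the formation time can be made arbitrarily short while all derivatives of the data stay bounded. No short pulse or gluing is used. We also show that such data can be arbitrarily small in the scale-critical norm $H^{3/2}\times H^{1/2}$. This answers, as posed, a question of Mondal and Yau and the endpoint case of a problem of Luk and Moschidis. The smallness comes from a choice of coordinates, and the small metrics are not uniformly positive definite.
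\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and the Main Theorem}

This article concerns the Cauchy problem for the Einstein vacuum equations
\[
\Ric[\bg]=0
\]
in $3+1$ dimensions. The data are a Riemannian metric $g$ and a symmetric tensor $k$ on $\Sigma=\R^3$ which solve the constraints
\[
\operatorname{Scal}[g]-|k|^2+(\tr k)^2=0,\qquad \operatorname{div}k-d\tr k=0 .
\]
Let $\cD$ be the set of smooth solutions for which
\begin{equation}\label{eq:seminorms}
\sup_{\R^3}\Big(\langle x\rangle^{1+j}|\partial^j(g-\delta)|+\langle x\rangle^{2+j}|\partial^jk|\Big)<\infty\qquad\text{for all }j\ge0,
\end{equation}
with the topology given by these seminorms. Data with $k=0$ are called \emph{time-symmetric}. They describe a gravitational field that is momentarily at rest. We show that such a field can collapse even when it has no horizon to begin with.

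\subsection{Background}
A closed connected embedded surface $S\subset\Sigma$ bounds a compact region. Let $\nu$ be its outward unit normal and $n$ the future unit normal of $\Sigma$. With $H=\operatorname{div}_S\nu$ and $\kappa=\tr_Sk$, the expansions along $L=n+\nu$ and $\Lb=n-\nu$ are
\[
\tr\chi=\kappa+H,\qquad \tr\chib=\kappa-H .
\]

\begin{definition}
A closed spacelike surface is \textbf{trapped} if $\tr\chi<0$ and $\tr\chib<0$ at every point. It is a \textbf{MOTS} (marginally outer trapped surface) if $\tr\chi=0$ and $\tr\chib<0$ at every point.
\end{definition}

The importance of these surfaces comes from the following result.

\begin{theorem}[Penrose \cite{Pen}]\label{thm:penrose}
A vacuum spacetime with a non-compact Cauchy hypersurface and a closed trapped surface is future null geodesically incomplete.
\end{theorem}

Christodoulou \cite{Chr} proved that trapped surfaces can be created by the evolution, using a short and intense pulse of incoming radiation. Mondal and Yau \cite{MY} proposed a route with only mild radiation, based on Yau's boundary criterion \cite{Yau}. Their interior data satisfy $|\partial^jg|\lesssim a^{-j}$ and $|k|\lesssim a^{-3/2}$ on a region of size $a\gg1$, and their main theorem asserts that a MOTS appears after time $3/4$. These data have size $O(1)$ in the critical space $\dot H^{3/2}$, and they ask how small that norm can be.

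We remove the second fundamental form altogether, obtain strictly trapped surfaces, and answer this question. We use the following terminology.

\begin{definition}
Data in $\cD$ are \textbf{horizon-free} if no closed connected embedded surface in $\Sigma$ has $\tr\chi\le0$ everywhere, and none has $\tr\chib\ge0$ everywhere.

Data in $\cD$ \textbf{collapse within time $T$} if their maximal development contains an embedded trapped sphere and an embedded spherical MOTS, both in $I^+(\Sigma)$ and within proper time $T$ of $\Sigma$. We require each sphere to lie on a spacelike Cauchy hypersurface which agrees with $\Sigma$ outside a compact set.
\end{definition}

Horizon-free data thus contain no trapped, outer trapped or marginally outer trapped surface, for either time orientation.

Our examples are the classical waves of Brill \cite{Brill}. Let $(\varrho,\vartheta,z)$ be cylindrical coordinates. A \emph{seed} is a function $q=\varrho^2\tilde q$, where $\tilde q\not\equiv0$ is an axisymmetric real-analytic Schwartz function on $\R^3$. The standard example is $q=\varrho^2e^{-\varrho^2-z^2}$. The Brill wave of amplitude $s$ is the scalar-flat metric
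\begin{equation}\label{eq:brill}
g_s=U_s^4\Big(e^{2sq}(d\varrho^2+dz^2)+\varrho^2d\vartheta^2\Big),
\end{equation}
where $U_s>0$ tends to $1$ at infinity and solves
\begin{equation}\label{eq:U}
\Delta_\delta U_s+sWU_s=0,\qquad W:=\tfrac14\big(\partial_\varrho^2q+\partial_z^2q\big).
\end{equation}
To measure size at the critical scale we use the Besov norms
\[
\|(g,k)\|_{X_p}:=\|\partial g\|_{B^{1/2}_{2,p}(\R^3)}+\|k\|_{B^{1/2}_{2,p}(\R^3)},\qquad 1\le p\le\infty .
\]
For $p=2$ this is $\|\partial g\|_{H^{1/2}}+\|k\|_{H^{1/2}}$. It controls $g-\delta$ in $\dot H^{3/2}(\R^3)$, and in $H^{3/2}$ of every unit ball. The global $L^2$ norm of $g-\delta$ is omitted because it is infinite when the mass is positive.

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every seed there is $s_*>0$ such that the Brill waves $(g_s,0)$, $0\le s\le s_*$, exist, form a compact subset of $\cD$, and have the following property. For every $T>0$ there are $s_T<s_*$ and an open set $\mathcal U_T\subset\cD$, containing $(g_s,0)$ for all $s\in(s_T,s_*)$, every element of which is horizon-free and collapses within time $T$. The same holds with the time orientation reversed.
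\item[(ii)] For every $\varepsilon>0$ and $p\in(1,\infty]$ there is an open subset of $\cD$, containing time-symmetric data, every element of which is horizon-free, collapses within time $\varepsilon$ in both time directions, and satisfies $\|(g,k)\|_{X_p}<\varepsilon$.
\end{enumerate}
\end{theorem}

For $a>0$ put
\begin{equation}\label{eq:scaling}
g^a_{ij}(x)=g_{ij}(x/a),\qquad k^a_{ij}(x)=a^{-1}k_{ij}(x/a).
\end{equation}
This multiplies all lengths and times by $a$. In the units of \cite{MY}, part (i) therefore gives horizon-free data with $|\partial^jg|\le C_ja^{-j}$ and $k=0$ which collapse within time $3/4$, or within any shorter time, with the same constants $C_j$.

\begin{corollary}\label{cor:main}
Let $\varepsilon>0$ and $p\in(1,\infty]$. The set $\{\|(g,k)\|_{X_p}<\varepsilon\}\subset\cD$ contains
\begin{enumerate}
\item[(a)] a non-empty open set of horizon-free data whose maximal developments are both future and past null geodesically incomplete;
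\item[(b)] data which already contain a trapped sphere.
\end{enumerate}
\end{corollary}

Statement (b) is false for $p=1$ and small $\varepsilon$, by the theorem of Luk and Moschidis \cite[Theorem 1.1]{LM}. Its range of $p$ is therefore sharp.

\section{Overview and strategy of the proof}

The Main Theorem is assembled from three results, which we now describe.

\subsection{The first horizon along a path}
Consider a path of time-symmetric data which starts without a horizon and ends with one. There is a first parameter $s_*$ at which a horizon is present. We show that the development of this one metric contains strictly trapped surfaces immediately to the future of $\Sigma$. Strict trapping is an open condition, so it persists for $s$ slightly less than $s_*$. Those data are horizon-free by the choice of $s_*$.

\begin{theorem}\label{thm:path}
Let $s\mapsto(g_s,0)$, $0\le s\le s_1$, be a continuous path in $\cD$ of real-analytic metrics. Assume that $g_0$ is horizon-free and $g_{s_1}$ is not, and put
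\[
s_*=\inf\{s:\ (g_s,0)\text{ is not horizon-free}\}.
\]
Then $s_*>0$. For every $T>0$ there are $s_T<s_*$ and an open set $\mathcal U_T\subset\cD$, containing $(g_s,0)$ for all $s\in(s_T,s_*)$, whose elements are horizon-free and collapse within time $T$ in both time directions.
\end{theorem}

The difficulty is that the first horizon $S$ is degenerate: the lowest eigenvalue of its Jacobi operator is zero. If $S$ is also totally geodesic, no deformation makes it trapped to first order.

We therefore intersect two null hypersurfaces. One is outgoing and starts from $S$. The other is incoming and starts from a mean-convex sphere just outside $S$. On the intersection, the Raychaudhuri equation gives $\tr\chib<0$ and $\tr\chi\le0$. If $\tr\chi$ vanished identically, $S$ would be the bifurcation sphere of a Killing horizon. We exclude this using the fact that $S$ bounds a compact vacuum region. A Lyapunov--Schmidt reduction on the incoming hypersurface then yields both the trapped sphere and the MOTS.

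\subsection{The Cauchy data}
Each seed provides a path to which Theorem \ref{thm:path} applies.

\begin{theorem}\label{thm:brill}
For every seed there is $s_1>0$ such that \eqref{eq:brill}--\eqref{eq:U} define a continuous path $(g_s,0)$, $0\le s\le s_1$, of real-analytic data in $\cD$, with $g_0=\delta$, and such that some coordinate sphere has $H<0$ in $g_{s_1}$.
\end{theorem}

This step follows the argument of Beig and \'O Murchadha \cite{BOM}. We include a proof in the form that we need.

\subsection{The critical norm}
Functions of small $H^{3/2}(\R^3)$ norm can change by an amount of order one, provided they do so slowly in $\log|x|$. We use this to build a diffeomorphism which is nearly an isometry in $X_p$ and is a strong contraction near the origin.

\begin{theorem}\label{thm:norm}
Let $(g,k)\in\cD$, $p\in(1,\infty]$ and $\varepsilon>0$. There is a diffeomorphism $\Psi$ of $\R^3$, equal to the identity for $|x|\ge1$, such that $\|\Psi^*(g^a,k^a)\|_{X_p}<\varepsilon$ for all sufficiently small $a>0$.
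\end{theorem}

\begin{remark}\label{rem:gauge}
Theorem \ref{thm:norm} shows that smallness in $H^{3/2}\times H^{1/2}$ alone places no restriction on the geometry. The metrics it produces have small eigenvalues near the origin. We do not decide whether trapped surfaces can form when $\|g-\delta\|_{L^\infty}$ is also small, or when the data are small in $H^\sigma\times H^{\sigma-1}$ with $\sigma>3/2$.
\end{remark}

\subsection{Comparison with previous studies, novelty, and limitations}
Christodoulou's characteristic theorem was extended in \cite{KR,KLR,AL}. Carruth \cite{Car} obtains results of this type from local theory by a rescaling, and Li \cite{Li} obtains outer trapped surfaces from two colliding beams. Cauchy data which form trapped surfaces were constructed by Li and Yu \cite{LY} and by Shen and Wan \cite{SW} by gluing in a short pulse. Chen and Klainerman \cite{CK} place the pulse directly on a spacelike slice. Black holes have also been produced by characteristic gluing \cite{KU,Cz}. All these constructions rest on specially designed radiation. As far as we know, Theorem \ref{thm:main} is the first formation result for time-symmetric vacuum data.

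Strong Brill waves contain horizons at the initial time \cite{BOM}, and Koc \cite{Koc} has given explicit analytic examples. The collapse of Brill waves with no initial horizon has long been seen numerically \cite{Alc}. Part (i) proves it for an interval of amplitudes and every analytic seed.

Several ingredients are known. The use of shear to turn a marginal surface into an outer trapped one goes back to Hawking \cite{HE} and is developed in \cite{AMMS}. Chru\'sciel and Galloway \cite{CG} reach the same end by perturbing data which have no local symmetries. Families of surfaces with prescribed expansion near a degenerate horizon appear in \cite{Gal}. What we add is the construction of strictly trapped spheres at a degenerate first horizon, with no genericity assumption, and its use to prove dynamical formation.

On the critical scale, An and Luk \cite{AL} form trapped surfaces from data which are small below $H^{3/2}$ and large in $H^{3/2}$. Luk and Moschidis \cite{LM} give $H^{3/2}$-small data which contain trapped surfaces but do not solve the vacuum constraints. They ask whether those constraints exclude such examples. They also ask \cite[Problem 2.2]{LM} whether trapped surfaces can form from vacuum data that are small in $H^\sigma\times H^{\sigma-1}$, $3/2\le\sigma<2$. Corollary \ref{cor:main}(b) answers the first question negatively, and Theorem \ref{thm:main}(ii) answers the second positively for $\sigma=3/2$, both subject to Remark \ref{rem:gauge}. The question in \cite[Remark 2]{MY} is phrased in spacetime harmonic gauge. That gauge leaves the coordinates on the initial slice free, so part (ii) applies to it.

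Dey, Mondal and Yau \cite{DMY} continue \cite{MY} with sufficient conditions for crossing Yau's threshold. They list degenerate horizons and the $H^{3/2}$ scale as open directions. Our threshold is a different one, and we do not claim that Yau's inequality is crossed.

We use no statement from \cite{MY}, because we could not reconcile its normalization with a known rigidity theorem. After lengths are divided by $a$, the interior regions there have uniformly controlled geometry and $k\to0$, and their boundaries tend to the unit round sphere with $H=2$. A limit is scalar-flat, hence is the Euclidean unit ball by Shi and Tam \cite{ST}. The Schoen--Yau radius is at most the inradius, which tends to $1$, whereas \cite{MY} requires it to tend to $3\pi/4$. Our rescaled data have mass of order $a$ rather than $a^{1/2}$.

Finally, our data are geometrically close to having a horizon. We do not treat widely dispersed data, as the short pulse method does, and we do not compute $s_*$ or $s_T$.

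\section{Preliminary results}

\subsection{The trapped region}
Write $r=|x|$ and $B_R=\{r<R\}$. By \eqref{eq:seminorms} there is an $R$, locally uniform on $\cD$, such that $H>|\kappa|$ on every coordinate sphere of radius at least $R$.

Let $\Omega$ be a bounded smooth domain with $\tr\chi\le0$ on $\partial\Omega$. Where $r$ attains its maximum on $\overline\Omega$, the boundary touches a coordinate sphere from inside. At that point it has the same $\kappa$ and at least the same $H$. Hence $\overline\Omega\subset B_R$. The same comparison shows that $(\delta,0)$ is horizon-free. The \emph{trapped region} $\cT$ is the union of all such $\Omega$.

\begin{theorem}[Andersson--Metzger \cite{AM}, Galloway \cite{Gal}]\label{thm:AM}
Let $(g,k)\in\cD$ and suppose $\cT\ne\emptyset$. Then $\partial\cT$ is a smooth closed embedded stable surface in $B_R$ with $\tr\chi=0$. Its area and second fundamental form are bounded, locally uniformly on $\cD$. Each of its components is a sphere.
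\end{theorem}

The regularity and the bounds are Theorems 1.2 and 1.3 of \cite{AM} and the curvature estimate recalled in Section 2 there, applied in $\overline B_R$. The topology is given by \cite{Gal}. When $k=0$, the theorem says that $\partial\cT$ is a union of stable minimal spheres.

\begin{lemma}\label{lem:open}
If $(g,0)\in\cD$ is horizon-free, then so are all data in a neighborhood of it.
\end{lemma}

\begin{proof}
Suppose that $(g_j,k_j)\to(g,0)$ and none of these is horizon-free. Replacing $k_j$ by $-k_j$ turns $\tr\chib$ into $-\tr\chi$, so we may assume $\cT_j\neq\emptyset$. Choose a component $S_j$ of $\partial\cT_j$. These surfaces lie in a fixed ball, have bounded area and curvature, and solve $H=-\tr_{S_j}k_j$. By Schauder estimates for local graphs, a subsequence converges smoothly to a closed immersed minimal surface of $g$.

Since each $S_j$ is embedded, two local sheets of the limit through a common point are tangent, and one lies on one side of the other. By the strong maximum principle they coincide. The image of the limit is thus a closed embedded minimal surface, which contradicts the hypothesis.
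\end{proof}

\subsection{Local evolution}
We need only local existence and Cauchy stability, in the following form \cite[Ch.~7]{HE}, \cite[Ch.~15]{Rin}.

\begin{theorem}\label{thm:cauchy}
Let $(g,k)\in\cD$, $R>0$ and $m\in\mathbb N$. There are $t_0>0$ and a neighborhood of $(g,k)$ such that the maximal development of any data in it contains a region $(-t_0,t_0)\times B_{2R}$ on which $\bg=-dt^2+g(t)$, with $t=0$ on $\Sigma$. In these coordinates $\bg\in C^m$ depends continuously on the data.
\end{theorem}

If $k=0$, uniqueness shows that $t\mapsto-t$ is an isometry. If the data are analytic, the Cauchy--Kovalevskaya theorem and uniqueness show that $\bg$ is analytic in these coordinates near $t=0$.

We also use Hawking's local rigidity theorem, as proved in \cite[Theorem 1.1]{AIK}.

\begin{theorem}[Alexakis--Ionescu--Klainerman]\label{thm:AIK}
Let $S$ be an embedded spacelike sphere in a smooth vacuum spacetime. Suppose that the two null hypersurfaces through $S$ have zero expansion in a neighborhood of $S$. Then some neighborhood of $S$ carries a non-trivial Killing field tangent to the generators of both.
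\end{theorem}

\section{Part 1: The null geometry near the first horizon}\label{sec:null}

We prove Theorem \ref{thm:path}. By Lemma \ref{lem:open}, the horizon-free parameters form a relatively open subset of $[0,s_1]$. Hence $s_*>0$, and $g:=g_{s_*}$ is not horizon-free. On the other hand,
\begin{equation}\label{eq:nostrict}
\text{no closed connected embedded surface has $H<0$ everywhere in $g$,}
\end{equation}
since this inequality would persist for some $s<s_*$.

Let $S$ be a component of $\partial\cT$ for $(g,0)$ which borders the unbounded component of $\R^3\setminus\overline\cT$. It is a stable minimal sphere. Let $A$ be its second fundamental form and
\[
J=-\Delta_S-\Ric_g(\nu,\nu)-|A|^2
\]
its Jacobi operator. The lowest eigenvalue $\lambda_1\ge0$ of $J$ is simple and has an eigenfunction $\varphi>0$. Fix $\alpha\in(0,1)$. Orthogonality below refers to $L^2(S)$, and error terms for functions on $S$ are measured in $C^{2,\alpha}$.

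\subsection{Mean-convex spheres outside the horizon}

\begin{lemma}\label{lem:spheres}
We have $\lambda_1=0$. For small $|\tau|$ there is a smooth family of spheres $S_\tau\subset\Sigma$, which are normal graphs over $S$ of functions $\tau\varphi+O(\tau^2)$, such that
\[
H(S_\tau)=h(\tau)\varphi,\qquad h(\tau)=O(\tau^2),\qquad h(\tau)>0\ \text{ for }\tau>0 .
\]
\end{lemma}

\begin{proof}
Let $H[f]$ be the mean curvature of the normal graph of $f$. Its linearization at $0$ is $J$, which is an isomorphism from $C^{2,\alpha}\cap\varphi^\perp$ to $C^{0,\alpha}\cap\varphi^\perp$. The implicit function theorem gives $w_\tau\perp\varphi$ and $h(\tau)\in\R$, both vanishing at $\tau=0$, with
\[
H[\tau\varphi+w_\tau]=h(\tau)\varphi .
\]
Elliptic regularity makes the family smooth. Differentiating at $\tau=0$ gives $\lambda_1\varphi+J\dot w_0=h'(0)\varphi$. Hence $\dot w_0=0$ and $h'(0)=\lambda_1$.

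If $\lambda_1>0$, then $H(S_\tau)<0$ for small $\tau<0$, contrary to \eqref{eq:nostrict}. So $\lambda_1=0$. For small $\tau>0$ the sphere $S_\tau$ encloses points outside $\overline\cT$. The definition of $\cT$ then rules out $h(\tau)\le0$.
\end{proof}

\subsection{Focusing of the outgoing null hypersurface}
We now work in the development of $(g,0)$. Let
\[
\cN=\{\exp_x(vL):\ x\in S,\ |v|<v_0\},\qquad L=n+\nu,
\]
with $v_0$ small, and let $\theta(v,x)$ be its expansion along $\partial_v$. The Raychaudhuri equation reads
\begin{equation}\label{eq:ray}
\partial_v\theta=-\tfrac12\theta^2-|\hat\chi|^2,\qquad \theta(0,\cdot)=0 .
\end{equation}
Thus $\theta$ is non-increasing in $v$, and $\theta\le0$ for $v\ge0$.

\begin{proposition}\label{prop:focus}
For every $v\in(0,v_0)$ there is an $x\in S$ with $\theta(v,x)<0$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:ray}, $\theta$ then vanishes on $[0,v]\times S$ for some $v>0$. A minimal surface in an analytic metric is analytic, and $\bg$ is analytic near $S$. So $\theta$ is analytic near $\{0\}\times S$ and vanishes for small negative $v$ too. The isometry $t\mapsto-t$ maps $\cN$ to the other null hypersurface through $S$, which therefore also has zero expansion near $S$. Theorem \ref{thm:AIK} gives a Killing field $\mathbf K\not\equiv0$ on a connected neighborhood of $S$.

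\emph{A static potential.} Along $S$ the field $\mathbf K$ is proportional to both null normals, so it vanishes there. The skew endomorphism $D\mathbf K$ then annihilates $TS$ and acts on the normal plane as an infinitesimal boost. This boost is non-zero at each point of $S$, since a Killing field is determined by its first jet at a point. Hence $V:=-\bg(\mathbf K,n)$, defined near $S$ in $\Sigma$, satisfies
\begin{equation}\label{eq:Vbdry}
V=0,\qquad \nu(V)\ne0\qquad\text{on }S .
\end{equation}
The flow of $\mathbf K$ carries $\Sigma$ locally to totally geodesic hypersurfaces. The first variation of $k$ under this flow is $\nabla^2V-V\Ric_g$, so
\begin{equation}\label{eq:static}
\nabla^2V=V\Ric_g .
\end{equation}

\emph{Continuation.} We argue as in \cite{Nom}. Equation \eqref{eq:static} says that $(V,dV)$ is parallel for the analytic connection
\[
\widetilde\nabla_X(f,\xi)=\big(Xf-\xi(X),\ \nabla_X\xi-f\Ric_g(X,\cdot)\big)
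\]
on $\R\oplus T^*\R^3$. Fix $x_0\in S$ and transport $(V,dV)(x_0)$ along the straight rays from $x_0$. This means solving a linear ODE which depends analytically on the endpoint, so the result is an analytic section over all of $\R^3$. It equals $(V,dV)$ near $x_0$. Its covariant derivative is analytic and vanishes near $x_0$, hence vanishes everywhere. Being parallel, it equals $(V,dV)$ on a connected neighborhood of $S$. Thus $V$ extends to a solution of \eqref{eq:static} on $\R^3$.

\emph{Conclusion.} The trace of \eqref{eq:static} is $\Delta_gV=0$, because $g$ is scalar-flat. Since $V=0$ on $S$, the maximum principle gives $V=0$ on the compact region bounded by $S$. This contradicts \eqref{eq:Vbdry}.
\end{proof}

\begin{remark}
Analyticity is used only in this proposition. If $A\not\equiv0$, the proposition follows at once from $\partial_v\theta(0,\cdot)=-|A|^2$. So Theorem \ref{thm:path} also holds for a path of smooth metrics whenever its first horizon is not totally geodesic.
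\end{remark}

\subsection{Cross-sections of the incoming null hypersurfaces}
Let $\cNb_\tau$ be the null hypersurface generated by the geodesics which leave $S_\tau$ with velocity $\Lb=n-\nu$. Identify $S_\tau$ with $S$ through the graph map, and let $u$ be the affine parameter. This gives coordinates $(u,x)\in(-u_0,u_0)\times S$ on $\cNb_\tau$, with $u_0$ independent of small $\tau$. For $f:S\to(-u_0,u_0)$, let $S_\tau[f]$ be the spacelike sphere $\{u=f(x)\}$.

The expansion of $S_\tau[f]$ along $\Lb=\partial_u$ is that of $\cNb_\tau$. It equals $-h(\tau)\varphi$ at $u=0$, and it is non-increasing in $u$ by the Raychaudhuri equation. Therefore
\begin{equation}\label{eq:in}
\tr\chib<0\ \text{ on }S_\tau[f]\qquad\text{if }\tau>0\text{ and }f\ge0 .
\end{equation}

Let $L_f$ be the other null normal, scaled so that $\bg(L_f,\Lb)=-2$, and let $\Theta_\tau[f]$ be the expansion along $L_f$. The tangent vectors are $X_B=\partial_B+(\partial_Bf)\Lb$. The induced metric $\gamma_{BC}$ depends only on $(\tau,x,f)$, and $L_f$ only on $(\tau,x,f,\partial f)$. From $\Theta_\tau[f]=-\gamma^{BC}\bg(D_{X_B}X_C,L_f)$ we obtain
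\begin{equation}\label{eq:Theta}
\Theta_\tau[f]=2\gamma^{BC}(\tau,x,f)\,\partial_B\partial_Cf+\mathcal B(\tau,x,f,\partial f),\qquad \Theta_\tau[0]=h(\tau)\varphi,
\end{equation}
with $\mathcal B$ smooth. So $\Theta_\tau$ is a quasilinear elliptic operator.

We compute its linearization at $\tau=0$, $f=0$. Because $\tr\chi=0$ on $S$, the first variation of $\tr\chi$ does not depend on how the null normal is scaled. It equals $Jf$ in the direction $f\nu$, and $-|A|^2f$ in the direction $fL$ by \eqref{eq:ray}. Since $\Lb=L-2\nu$, the linearization is $-2P$, where
\[
P=J+\tfrac12|A|^2 .
\]
This operator is self-adjoint and non-negative. Let $\psi>0$ be its first eigenfunction. The lowest eigenvalue is simple, so $P$ is invertible on $\psi^\perp$.

For small $(\tau,b)\in\R^2$, the implicit function theorem now gives smooth functions $f_{\tau,b}=b\psi+w_{\tau,b}$, with $w_{\tau,b}\perp\psi$ and $w_{0,0}=0$, such that
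\begin{equation}\label{eq:leaves}
\Theta_\tau[f_{\tau,b}]=F(\tau,b)\,\psi,\qquad F(\tau,b)\in\R .
\end{equation}
Differentiate \eqref{eq:leaves} at the origin and project onto $\psi^\perp$. Since $h'(0)=0$ and $P\psi$ is a multiple of $\psi$, both first derivatives of $w$ vanish there. Hence, for small $(\tau,b)$,
\begin{equation}\label{eq:f}
f_{\tau,b}=b\psi+O(\tau^2+b^2),\qquad \partial_bf_{\tau,b}>0 .
\end{equation}

\begin{proposition}\label{prop:sign}
For every small $\tau>0$ there are numbers $b_1<b_2$, both $O(\tau)$, such that
\[
F(\tau,b_1)>0>F(\tau,b_2),\qquad f_{\tau,b}>0\ \text{ for all }b\in[b_1,b_2].
\]
\end{proposition}

\begin{proof}
The generators of $\cNb_0$ cross $\cN$ transversally at $S$. So for small $\tau$, the intersection $\cN\cap\cNb_\tau$ near $S$ is a sphere $S_\tau[c_\tau]$ depending smoothly on $\tau$. To first order it is determined by $\tau\varphi\nu+u\Lb=vL$, which gives
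\[
c_\tau=\tfrac12\tau\varphi+O(\tau^2),\qquad v=\tfrac12\tau\varphi+O(\tau^2)\quad\text{on }S_\tau[c_\tau].
\]
For small $\tau>0$ this sphere is thus a cross-section of $\cN$ on which $v>0$. Its expansion $\Theta_\tau[c_\tau]$ is a positive multiple of $\theta$. Apply Proposition \ref{prop:focus} at the minimum value of $v$ on the sphere, and use the monotonicity of $\theta$. This gives
\begin{equation}\label{eq:c}
\Theta_\tau[c_\tau]\le0,\qquad \Theta_\tau[c_\tau]\not\equiv0 .
\end{equation}

By \eqref{eq:f} there are unique small numbers $b_0$ and $b_2$ with
\[
\min_Sf_{\tau,b_0}=0,\qquad \max_S\,(f_{\tau,b_2}-c_\tau)=0 .
\]
They satisfy $b_0=O(\tau^2)$ and $b_2=\frac\tau2\min_S(\varphi/\psi)+O(\tau^2)$. Hence $b_0<b_2$ for small $\tau>0$.

At a minimum point of $f_{\tau,b_0}$, this function and its gradient vanish and its Hessian is non-negative. There \eqref{eq:Theta} gives $\Theta_\tau[f_{\tau,b_0}]\ge\Theta_\tau[0]>0$. So $F(\tau,b_0)>0$.

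Suppose $F(\tau,b_2)\ge0$. Then $\Theta_\tau[f_{\tau,b_2}]\ge0\ge\Theta_\tau[c_\tau]$. The difference $f_{\tau,b_2}-c_\tau$ is therefore a subsolution of a linear elliptic equation with bounded coefficients, and its maximum is $0$. By the strong maximum principle it vanishes identically. Then $\Theta_\tau[c_\tau]\equiv0$, contrary to \eqref{eq:c}. So $F(\tau,b_2)<0$.

Finally, choose $b_1\in(b_0,b_2)$ so close to $b_0$ that $F(\tau,b_1)>0$. For $b\in[b_1,b_2]$, \eqref{eq:f} gives $f_{\tau,b}>f_{\tau,b_0}\ge0$.
\end{proof}

\subsection{Passage to horizon-free data}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Let $T>0$. The spheres $S_\tau[f_{\tau,b}]$, $b\in[b_1,b_2]$, are $O(\tau)$-close to $S$ in $C^2$. Fix $\tau>0$ so small that they lie in $\{0<t<T\}$, and that the linearization of $\Theta_\tau$ at each $f_{\tau,b}$, restricted and projected to $\psi^\perp$, is invertible. By \eqref{eq:in}, $\tr\chib<0$ on this compact family.

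Let $(g',k')\in\cD$ be close to $(g,0)$. By Theorem \ref{thm:cauchy}, with a fixed large $m$, its development is $C^m$-close to $\bg$ near $S$. Form the incoming null hypersurface of the new metric from the same sphere $S_\tau\subset\{t=0\}$, and let $\Theta'$ be the corresponding operator \eqref{eq:Theta}. Near our family, $\Theta'$ is $C^1$-close to $\Theta_\tau$ as a map $C^{2,\alpha}\to C^{0,\alpha}$.

The implicit function theorem, applied uniformly on $[b_1,b_2]$, gives a continuous family of smooth functions $f'_b$ with $\Theta'[f'_b]=\widetilde F(b)\psi$. Here $f'_b$ and $\widetilde F(b)$ are uniformly close to $f_{\tau,b}$ and $F(\tau,b)$. So there is an open neighborhood $\mathcal V$ of $(g,0)$ such that, for data in $\mathcal V$,
\[
\widetilde F(b_1)>0>\widetilde F(b_2),\qquad\text{and}\qquad 0<t<T,\quad \tr\chib<0\quad\text{on every }\{u=f'_b\}.
\]
The sphere with $b=b_2$ is trapped. By the intermediate value theorem $\widetilde F$ has a zero, and the corresponding sphere is a MOTS.

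Each of these spheres projects to an embedded sphere in $\Sigma$ close to $S$, over which it is the graph of a function $t$ of $C^1$ norm $O(\tau)$. Extend this function to a non-negative one, supported near $S$, of $C^1$ norm $O(\tau)$. If $\tau$ was chosen small enough, its graph is a spacelike Cauchy hypersurface containing the sphere, and $L_f$ points outward. Hence all data in $\mathcal V$ collapse within time $T$. Intersecting $\mathcal V$ with its image under $k\mapsto-k$ gives both time directions.

Let $\mathcal U_T$ be the intersection of $\mathcal V$ with the interior of the set of horizon-free data. By Lemma \ref{lem:open}, that interior contains $(g_s,0)$ for all $s<s_*$. By continuity of the path, $\mathcal V$ contains $(g_s,0)$ for all $s$ close to $s_*$.
\end{proof}

\section{Part 2: Construction of the Cauchy data}

We prove Theorem \ref{thm:brill}. In Cartesian coordinates, the metric in parentheses in \eqref{eq:brill} is
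\[
\bar g_s=e^{2sq}\delta+\frac{1-e^{2sq}}{\varrho^2}\,(x^1dx^2-x^2dx^1)^2 .
\]
Since $q=\varrho^2\tilde q$, the tensor $\bar g_s-\delta$ is analytic and Schwartz. So is
\[
4W=\Delta_\delta q-2\tilde q-(x^1\partial_1+x^2\partial_2)\tilde q .
\]
One has $\operatorname{Scal}[\bar g_s]=-8se^{-2sq}W$, and $\Delta_{\bar g_s}=e^{-2sq}\Delta_\delta$ on axisymmetric functions \cite{Brill}. Thus \eqref{eq:U} says that $g_s$ is scalar-flat.

\subsection{The conformal factor}
The function $W$ is positive somewhere. Otherwise $q$, extended evenly to the whole $(\varrho,z)$-plane, would be bounded and superharmonic there. It would then be constant, hence zero.

The form $f\mapsto\int Wf^2$ is bounded and weakly continuous on $\dot H^1(\R^3)$. Therefore
\[
s_c:=\min\Big\{\int|\partial f|^2:\ f\in\dot H^1,\ \int Wf^2=1\Big\}
\]
is attained and lies in $(0,\infty)$. For $0\le s<s_c$,
\[
Q_s(f):=\int\big(|\partial f|^2-sWf^2\big)\ \ge\ \Big(1-\frac s{s_c}\Big)\int|\partial f|^2 .
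\]
The Lax--Milgram theorem gives a unique solution $U_s\in1+\dot H^1$ of \eqref{eq:U}, depending continuously on $s$. It is axisymmetric by uniqueness. By elliptic regularity it is analytic, with bounded derivatives of all orders. Hence $WU_s$ is Schwartz, and
\begin{equation}\label{eq:newton}
U_s(x)=1+\frac s{4\pi}\int\frac{(WU_s)(y)}{|x-y|}\,dy .
\end{equation}
It follows that $|\partial^j(U_s-1)|\le C_j\langle x\rangle^{-1-j}$, with continuity in $s$ in each of these seminorms.

The negative part $U_s^-$ has compact support. Testing \eqref{eq:U} against it gives $Q_s(U_s^-)=0$, so $U_s\ge0$. Harnack's inequality gives $U_s>0$. Thus $(g_s,0)$, $0\le s<s_c$, is a continuous path of analytic data in $\cD$, and $g_0=\delta$.

\subsection{A horizon at large amplitude}
We claim that $M_s:=\|\partial U_s\|_{L^2}$ is unbounded as $s\uparrow s_c$. Otherwise a weak limit $U\in1+\dot H^1$ would be a non-negative solution of \eqref{eq:U} with $s=s_c$. It would satisfy \eqref{eq:newton}, and so be positive and tend to $1$. Integration by parts would then give
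\[
Q_{s_c}(f)=\int U^2|\partial(f/U)|^2>0\qquad\text{for all }f\in\dot H^1\setminus\{0\}.
\]
But $Q_{s_c}$ vanishes at the minimizer defining $s_c$. This proves the claim.

Choose $s_j\uparrow s_c$ such that $M_{s_j}\to\infty$ and $(U_{s_j}-1)/M_{s_j}$ converges weakly in $\dot H^1$ to some $Z$. Testing \eqref{eq:U} against $U_s-1$ gives
\[
M_s^2=s\int W\big((U_s-1)^2+(U_s-1)\big).
\]
Dividing by $M_s^2$ and passing to the limit, we find $s_c\int WZ^2=1$. So $Z$ is a non-zero, non-negative solution of $\Delta_\delta Z+s_cWZ=0$, and $Z>0$ by Harnack's inequality. Interior estimates give $U_{s_j}/M_{s_j}\to Z$ smoothly on compact sets.

Since $Z$ is the Newtonian potential of a Schwartz function, there is a constant $c$ with
\[
Z=\frac cr+O(r^{-2}),\qquad \partial Z=\partial\Big(\frac cr\Big)+O(r^{-3}),
\]
and the spherical mean of $Z$ is $c/r+O(r^{-m})$ for every $m$. Harnack's inequality on dyadic annuli bounds $Z$ from below by a fixed negative power of $r$. Hence $c>0$.

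The mean curvature of a coordinate sphere in $g_s$ is $U_s^{-2}\big(H_{\bar g_s}+4\bar\nu(\log U_s)\big)$, where $\bar\nu$ is its unit normal in $\bar g_s$. Along the sequence $s_j$, the expression in parentheses converges uniformly on each fixed sphere to
\[
H_{\bar g_{s_c}}+4\bar\nu(\log Z)=\frac2r-\frac4r+O(r^{-2}).
\]
Fix $r$ so large that this is negative. That sphere has $H<0$ in $g_{s_j}$ for large $j$, and we end the path at such an amplitude. This proves Theorem \ref{thm:brill}.\qed

\section{Control of the critical norm and completion of the argument}

\subsection{A slowly varying dilation}
We use two standard facts about Besov spaces \cite{BL}. With $\omega(t)=\sup_{|y|\le t}\|G(\cdot+y)-G\|_{L^2}$,
\begin{align}
\|G\|_{B^{1/2}_{2,p}}&\simeq\|G\|_{L^2}+\big\|t^{-1/2}\omega(t)\big\|_{L^p((0,1),\,dt/t)},\label{eq:besov}\\
\|G\|_{B^{1/2}_{2,p}}&\le C\|G\|_{L^2}^{1/2}\|G\|_{H^1}^{1/2}.\label{eq:interp}
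\end{align}
The second implies
\begin{equation}\label{eq:besovscale}
\|\ell^{-1}G(\cdot/\ell)\|_{B^{1/2}_{2,p}}\le C\|G\|_{H^1}\qquad\text{for }0<\ell\le1 .
\end{equation}
It also shows that the $X_p$ norm is finite and continuous on $\cD$.

Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. For $\eta\in(0,1)$ and $N\ge1$, set
\[
\mu(r)=\eta+(1-\eta)\,\zeta\big(N^{-1}\log r\big),\qquad \Psi(x)=\mu(|x|)\,x .
\]
Since $(r\mu)'\ge\eta$, the map $\Psi$ is a diffeomorphism. It is the identity for $r\ge1$, and it equals $\eta x$ for $r\le e^{-N}$.

\begin{lemma}\label{lem:flat}
$\|\partial(\Psi^*\delta)\|_{B^{1/2}_{2,p}}\le CN^{\frac1p-1}$, with $C$ independent of $\eta$ and $N$.
\end{lemma}

\begin{proof}
We have
\[
\Psi^*\delta=\mu^2\delta+\big(2\mu\,r\mu'+(r\mu')^2\big)dr^2,\qquad |(r\partial_r)^j\mu|\le C_jN^{-1}\quad(j\ge1).
\]
So $G=\partial(\Psi^*\delta)$ is supported in $\{e^{-N}\le r\le1\}$, and satisfies $|G|\le C/(Nr)$ and $|\partial G|\le C/(Nr^2)$. In particular $\|G\|_{L^2}\le C/N$. Splitting $\R^3$ at $r=2t$ gives
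\[
\omega(t)\le2\|G\|_{L^2(r\le3t)}+t\|\partial G\|_{L^2(r\ge t)}\le CN^{-1}t^{1/2}.
\]
Also $\omega(t)\le t\|\partial G\|_{L^2}\le CN^{-1}te^{N/2}$. Therefore
\[
t^{-1/2}\omega(t)\le CN^{-1}\min\{1,(te^N)^{1/2}\}.
\]
The minimum has norm at most $CN^{1/p}$ in $L^p((0,1),dt/t)$. The lemma follows from \eqref{eq:besov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $0<a\le\eta$ and $\ell=a/\eta$. Define $E_1$ and $E_2$ by
\begin{align*}
\Psi^*g^a&=\Psi^*\delta+\eta^2(g-\delta)(x/\ell)+E_1,\\
\Psi^*k^a&=\eta\,\ell^{-1}k(x/\ell)+E_2 .
\end{align*}
Both vanish for $r\le e^{-N}$, where $\Psi(x)=\eta x$. For $r\ge e^{-N}$, the decay \eqref{eq:seminorms} gives
\[
|\partial^jE_1|\le C'a\,r^{-1-j},\qquad |\partial^jE_2|\le C'a\,r^{-2-j}\qquad(j\le2).
\]
Here $C'$ denotes constants which depend on $(g,k)$, $\eta$ and $N$, but not on $a$. Hence $\|\partial E_1\|_{H^1}+\|E_2\|_{H^1}\le C'a$. By Lemma \ref{lem:flat}, \eqref{eq:interp} and \eqref{eq:besovscale},
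\[
\|\Psi^*(g^a,k^a)\|_{X_p}\le CN^{\frac1p-1}+C\eta^2\|\partial g\|_{H^1}+C\eta\|k\|_{H^1}+C'a .
\]
Since $p>1$, we can fix $N$ large and $\eta$ small so that the first three terms sum to less than $\varepsilon/2$. The last term is less than $\varepsilon/2$ for small $a$.
\end{proof}

\subsection{Completion of the proof of the main theorem}
Part (i) is Theorem \ref{thm:path} applied to the path of Theorem \ref{thm:brill}. Compactness holds because the path is continuous on $[0,s_*]$.

For part (ii), take $T=1$ in part (i) and choose a Brill wave $(g_s,0)\in\mathcal U_1$. Apply Theorem \ref{thm:norm} to it, with $a<\varepsilon$. The map $(g,k)\mapsto\Psi^*(g^a,k^a)$ is a homeomorphism of $\cD$. It changes each data set and its development only by a diffeomorphism and a constant rescaling. So it maps $\mathcal U_1$ onto an open set of horizon-free data which collapse within time $a$ in both directions. The intersection of this set with $\{\|(g,k)\|_{X_p}<\varepsilon\}$ is open, and it contains the time-symmetric data $(\Psi^*g_s^a,0)$. This proves Theorem \ref{thm:main}.

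Corollary \ref{cor:main}(a) follows from part (ii) and Theorem \ref{thm:penrose}. For (b), take any collapsing data and a Cauchy hypersurface through the trapped sphere, as constructed in Section \ref{sec:null}. It is a graph over $\Sigma$ which agrees with $\Sigma$ outside a compact set, so its induced data belong to $\cD$. Theorem \ref{thm:norm} applied to these data gives (b).\qed

\begin{thebibliography}{99}

\bibitem{Alc} M. Alcubierre, G. Allen, B. Br\"ugmann, G. Lanfermann, E. Seidel, W.-M. Suen and M. Tobias, \emph{Gravitational collapse of gravitational waves in 3D numerical relativity}, Phys. Rev. D 61 (2000), 041501.

\bibitem{AIK} S. Alexakis, A. D. Ionescu and S. Klainerman, \emph{Hawking's local rigidity theorem without analyticity}, Geom. Funct. Anal. 20 (2010), 845--869.

\bibitem{AL} X. An and J. Luk, \emph{Trapped surfaces in vacuum arising dynamically from mild incoming radiation}, Adv. Theor. Math. Phys. 21 (2017), 1--120.

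\bibitem{AMMS} L. Andersson, M. Mars, J. Metzger and W. Simon, \emph{The time evolution of marginally trapped surfaces}, Class. Quantum Grav. 26 (2009), 085018.

\bibitem{AM} L. Andersson and J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009), 941--972.

\bibitem{BOM} R. Beig and N. \'O Murchadha, \emph{Trapped surfaces due to concentration of gravitational radiation}, Phys. Rev. Lett. 66 (1991), 2421--2424.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{Brill} D. R. Brill, \emph{On the positive definite mass of the Bondi--Weber--Wheeler time-symmetric gravitational waves}, Ann. Physics 7 (1959), 466--483.

\bibitem{Car} N. T. Carruth, \emph{Trapped surface formation via radial boosts}, arXiv:2608.11706.

\bibitem{CK} X. Chen and S. Klainerman, \emph{Formation of trapped surfaces from spacelike initial data}, arXiv:2607.11236.

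\bibitem{Chr} D. Christodoulou, \emph{The Formation of Black Holes in General Relativity}, EMS, 2009.

\bibitem{CG} P. T. Chru\'sciel and G. J. Galloway, \emph{Outer trapped surfaces are dense near MOTSs}, Class. Quantum Grav. 31 (2014), 045013.

\bibitem{Cz} S. Czimek, \emph{Characteristic gluing to extremal Kerr horizons and the third law of black hole thermodynamics in vacuum}, arXiv:2610.35836.

\bibitem{DMY} D. Dey, P. Mondal and S.-T. Yau, \emph{Boundary-geometry-driven black hole formation in vacuum}, arXiv:2609.02311.

\bibitem{Gal} G. J. Galloway, \emph{Rigidity of marginally trapped surfaces and the topology of black holes}, Comm. Anal. Geom. 16 (2008), 217--229.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{KU} C. Kehle and R. Unger, \emph{Event horizon gluing and black hole formation in vacuum: the very slowly rotating case}, Adv. Math. 452 (2024), 109816.

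\bibitem{KLR} S. Klainerman, J. Luk and I. Rodnianski, \emph{A fully anisotropic mechanism for formation of trapped surfaces in vacuum}, Invent. Math. 198 (2014), 1--26.

\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{On the formation of trapped surfaces}, Acta Math. 208 (2012), 211--333.

\bibitem{Koc} P. Koc, \emph{Analytic Brill wave initial data with trapped surfaces}, arXiv:2610.16773; see also arXiv:2611.28758.

\bibitem{Li} J. Li, \emph{Outer trapped surface formation from gravitational waves collision}, arXiv:2610.26320.

\bibitem{LY} J. Li and P. Yu, \emph{Construction of Cauchy data of vacuum Einstein field equations evolving to black holes}, Ann. of Math. 181 (2015), 699--768.

\bibitem{LM} J. Luk and G. Moschidis, \emph{On the non-existence of trapped surfaces under low-regularity bounds}, arXiv:2204.09855.

\bibitem{MY} P. Mondal and S.-T. Yau, \emph{Dynamical formation of black holes due to boundary effect in vacuum}, arXiv:2511.09508.

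\bibitem{Nom} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem{Pen} R. Penrose, \emph{Gravitational collapse and space-time singularities}, Phys. Rev. Lett. 14 (1965), 57--59.

\bibitem{Rin} H. Ringstr\"om, \emph{The Cauchy Problem in General Relativity}, EMS, 2009.

\bibitem{SW} D. Shen and J. Wan, \emph{Formation of multiple black holes from Cauchy data}, arXiv:2506.16117.

\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.

\bibitem{Yau} S.-T. Yau, \emph{Geometry of three manifolds and existence of black hole due to boundary effect}, Adv. Theor. Math. Phys. 5 (2001), 755--767.

\end{thebibliography}

\end{document}
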